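# Triangular Ising antiferromagnet at zero temperature: mutual information on cylinders of arbitrary width

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mutual information between two rings of the zero-temperature triangular Ising antiferromagnet has been calculated for a fixed circumference $C$ and separation tending to infinity. We remove the restriction on $C$. On an infinite cylinder, the Shannon mutual information at large separation is asymptotic, uniformly in $C$, to an explicit function of the spectral gap times the separation. For narrow cylinders this corrects the previously reported prefactor from 1 to 2. For wide cylinders in the phase of maximal entropy it gives $\pi/(24d)$ per unit length between rings a distance $d$ apart. For open cylinders with zero-energy modes, we show that the coefficient of the inverse-square end-to-end law is exactly $C\,3^{-C/3-1}$. In the other cases we prove that the end-to-end amplitudes decay exponentially in $C$, and express both rates through Wannier's residual entropy.

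## I. Introduction

Over distances much greater than its circumference, a critical lattice model on a cylinder behaves as a chain governed by a few eigenvalues of a transfer matrix. Over shorter distances it is two-dimensional, and very many eigenvalues contribute. A correlation function can be followed from one regime to the other by summing a spectral expansion. Mutual information [1] is harder, because the expansion stands inside a logarithm and every microscopic feature of the configuration may matter.

Nourhani, Crespi and Lammert [2–4] studied the chain regime for the zero-temperature triangular Ising antiferromagnet (TIAFM). On an infinite cylinder with gap $\Delta$, they found that the mutual information between rings $\tau$ steps apart decays as $e^{-2\Delta\tau}$, and they reported a unit prefactor. For the ends of an open cylinder of length $L$, they found exponential decay with an amplitude $A(C)$ given as a sum over configurations. Their values for small $C$ suggested that $A(C)$ is exponential in $C$, which they left unexplained. When zero-energy modes are present, they obtained an $L^{-2}$ law from a simplified model and from numerics, without a formula for its coefficient. Statements and equation numbers attributed to Ref. [2] refer to its preprint version.

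Related work treats the Shannon entropy of a single ring [5], Rényi mutual information between adjacent regions [6], the relation of information to leading transfer-matrix eigenvectors [7], and measurements in Gaussian field theories [8]. Gaussian limits for the equivalent lozenge tilings are also well established [9]. Such limits can only bound the mutual information from below, since coarse-graining may discard information.

Our main result, Eq. (5) below, gives the ring-to-ring mutual information as $\tau\to\infty$ with no condition on $\tau/C$. The difficult regime is $\tau\ll C$, where the information diverges. There, an exact sum rule converts the missing upper bound into a second lower bound.

Section II collects the fermionic machinery, and Section III proves the main result. Section IV treats open cylinders, with results in Eqs. (21) and (23).

## II. fermions on a ring

### A. transfer matrix

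We use the representation of Refs. [2,3]. As in the calculations there, a ring configuration is the set $a\subset\mathbb Z_C$ of satisfied circumferential bonds, regarded as $N=|a|$ particles.

The transfer matrix is $\mathbb T=\mathbb T_0\mathbb T_{\rm pr}$. The factor $\mathbb T_{\rm pr}=\prod_y(1+c_{y+1}c_y)$ deletes disjoint adjacent pairs in all possible ways. With a suitable labelling of sites, $\mathbb T_0$ then lets each particle stay or step right, without collisions. Its single-particle eigenvalues are
$$1+e^{-iq}=e^{-\varepsilon(q)-iq/2},\qquad \varepsilon(q)=-\ln\left(2\cos\tfrac q2\right),$$
where $q\in(-\pi,\pi]$ and $e^{iqC}=(-1)^{N-1}$. The mode spacing is $\delta=2\pi/C$.

### B. pure phases and their low-lying states

A pure phase of the infinite cylinder has a definite $N$ and involves only $\mathbb T_0$ [2]. We fix $\nu>0$ and assume
$$2\le N\le C-2,\qquad \nu\le N/C\le1-\nu. \tag{1}$$
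Constants may depend on $\nu$, and $c$ denotes a positive constant that can change from line to line. Put
$$q_F=\frac{\pi N}{C},\quad \mu=\varepsilon(q_F),\quad v=\tfrac12\tan\frac{q_F}2,\quad \Delta=\varepsilon(q_F+\tfrac\delta2)-\varepsilon(q_F-\tfrac\delta2).$$
Then $\Delta$ is of order $\delta$, and $\Delta/(v\delta)\to1$ as $C\to\infty$.

Let $\varphi_i$ be the orthonormal Slater eigenvectors, with eigenvalues $\lambda_i$ and energies $E_i=\ln|\lambda_0/\lambda_i|$. The ground state $\varphi_0>0$ fills $|q|<q_F$. The joint law of two rings and the product of its marginals are
$$P(a,b)=\lambda_0^{-\tau}\varphi_0(b)\langle b|\mathbb T_0^\tau|a\rangle\varphi_0(a),\qquad Q(a,b)=\varphi_0(a)^2\varphi_0(b)^2 .$$
With $D$ denoting relative entropy, the mutual information is
$$I=D(P\|Q)=\mathbb E_Q[W\ln W],\qquad W=\frac PQ=\sum_i\Big(\frac{\lambda_i}{\lambda_0}\Big)^{\tau}\chi_i(b)\overline{\chi_i(a)}. \tag{2}$$
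The functions $\chi_i=\varphi_i/\varphi_0$ are orthonormal under the one-ring law.

Define the *level* $\ell_i$ of a state as the sum of $\big||q|-q_F\big|/\delta$ over its excited particles and holes. Convexity of $\varepsilon$ gives $|\varepsilon(q)-\mu|\ge c\big||q|-q_F\big|$. Hence, for every $y>0$,
$$E_i\ge c\Delta\ell_i,\qquad \sum_ie^{-y\ell_i}\le\prod_{j\ge1}\big(1+e^{-y(j-1/2)}\big)^4<\infty. \tag{3}$$
At bounded level, $E_i/\Delta\to\ell_i$ as $C\to\infty$.

There are **four** states of level one, all of energy $\Delta$, because the hole and the particle can each sit at either Fermi point. Define
$$p_n(a)=\sum_{y\in a}e^{in\delta y},\qquad \Omega(a)=\prod_{y\in a}e^{i\delta y}.$$
Multiplication by $p_n$ is the operator $\sum_qc^\dagger(q+n\delta)c(q)$, and multiplication by $\Omega$ shifts every momentum by $\delta$. Up to phases, the four functions $\chi_i$ are therefore $p_1$, $\bar p_1$, $\Omega$ and $\bar\Omega$.

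The last two carry a particle from one Fermi point to the other. They were omitted from the count in Ref. [2]. For example, with $C=4$ and $N=2$, the eigenvalue moduli are $2+\sqrt2$, then $\sqrt2$ four times, then $2-\sqrt2$.

## III. ring-to-ring mutual information on infinite cylinders

For $x>0$, let $\vartheta_x(\alpha)=\sum_{m\in\mathbb Z}e^{-m^2x+im\alpha}$ and
$$F(x)=-\sum_{n\ge1}\ln\big(1-e^{-2nx}\big)+\int_0^{2\pi}\vartheta_x\ln\vartheta_x\,\frac{d\alpha}{2\pi}. \tag{4}$$
This section proves that
$$\boxed{\ \lim_{\tau\to\infty}\ \sup_{C,N}\left|\frac{I}{F(\Delta\tau)}-1\right|=0\ } \tag{5}$$
where the supremum runs over all $C,N$ satisfying (1).

Direct expansion at large $x$ gives the first line below. At small $x$, the modular transformation of the Dedekind function gives $\pi^2/(12x)+\frac12\ln(x/\pi)-x/12$ for the sum in (4). Poisson summation gives $\frac12\ln(\pi/x)-\frac12$ for the integral. Both errors are exponentially small, so
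$$F(x)=\begin{cases}2e^{-2x}+O(e^{-4x}),&x\to\infty,\\[2pt] \dfrac{\pi^2}{12x}-\dfrac12-\dfrac x{12}+O(e^{-c/x}),&x\to0.\end{cases} \tag{6}$$

To prove (5), it suffices to treat sequences with $\tau\to\infty$ along which $x=\Delta\tau$ tends to infinity, to a positive number, or to zero.

In the last two cases $C\to\infty$, and we may take $\tau$ even. Indeed, $I$ is nonincreasing in $\tau$ by the data-processing inequality, and $F(x\pm\Delta)/F(x)\to1$. For even $\tau$ we rotate the second ring by $\tau/2$ sites, which replaces $(\lambda_i/\lambda_0)^\tau$ by $e^{-\tau E_i}$.

### A. narrow cylinders

Suppose $x\to\infty$. Along a subsequence, either $(C,N)$ is constant or $C\to\infty$. In both cases, all states of level at least two eventually have $E_i\ge(1+c)\Delta$. By (3),
$$\sum_{\ell_i\ge2}e^{-2\tau E_i}\le e^{-(2x-1)(1+c)}\sum_ie^{-E_i/\Delta}=o(e^{-2x}).$$

Thus $U=e^x(W-1)$ consists of four orthonormal terms and a remainder tending to zero in $L^2(Q)$. The four terms are bounded in $L^4(Q)$, because $|\Omega|=1$ and $\mathbb E|p_1|^4=\|p_1^2\varphi_0\|^2=2$. Hence $U^2$ is uniformly integrable and $\mathbb E_QU^2\to4$.

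The function $\phi(u)=(1+u)\ln(1+u)-u$ satisfies
$$0\le\phi(u)\le u^2,\qquad |\phi(u)-u^2/2|\le u^2\min(1,|u|). \tag{7}$$
Since $I=\mathbb E_Q\,\phi(e^{-x}U)$, we obtain $I\sim2e^{-2x}$, as required.

### B. fixed aspect ratio

Suppose $x\to x_0\in(0,\infty)$. On states of bounded level, only the terms of $p_n$ near a Fermi point act. Write $p_n=\sqrt n\,(A_n^\dagger+B_n)$, where $A_n^\dagger$ collects the terms near $q_F$ and $B_n$ those near $-q_F$.

We use the standard bosonization identities [10]. The $A_n$ and $B_n$ are independent canonical boson annihilators. They annihilate $\varphi_0$ and commute with $\Omega$. The vectors
$$\Omega^m\prod_n\frac{(A_n^\dagger)^{j_n}(B_n^\dagger)^{k_n}}{\sqrt{j_n!\,k_n!}}\,\varphi_0,\qquad m^2+\sum_nn(j_n+k_n)=\ell, \tag{8}$$
form an orthonormal basis of level $\ell$. At bounded level and bounded $n$, these identities involve boundedly many modes near $\pm q_F$. They therefore hold exactly on the lattice once $C$ is large.

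It follows that each joint moment of the $p_n/\sqrt n$ and $\Omega$ eventually equals that of independent standard complex Gaussians $\zeta_n$ and an independent uniform phase $e^{i\alpha}$ (compare Ref. [11]). These variables consequently converge in distribution. Also, normal ordering shows that (8) equals
$$\Omega^m\prod_nH_{j_nk_n}(p_n/\sqrt n)\,\varphi_0,$$
where the $H_{jk}$ are the orthonormal complex Hermite polynomials.

Now truncate (2) at level $\ell_{\max}$. By (3), the $L^2(Q)$ error tends to zero as $\ell_{\max}\to\infty$, uniformly along the sequence. In the retained terms, replacing $e^{-\tau E_i}$ by $e^{-x_0\ell_i}$ costs $o(1)$. We may then use the basis (8) within each level, which makes the truncated sum a fixed polynomial.

By Mehler's formula, $W$ thus converges in distribution to
$$W_\infty=\vartheta_{x_0}(\alpha'-\alpha)\prod_{n\ge1}\mathcal M_n(\zeta_n,\zeta_n').$$
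Here $\mathcal M_n$ is the density of a complex Gaussian pair with correlation $e^{-nx_0}$, relative to an independent pair.

Since $W$ is bounded in $L^2(Q)$, the expectation of $W\ln W$ converges too. The factors of $W_\infty$ are independent with mean one, and $\mathbb E[\mathcal M_n\ln\mathcal M_n]=-\ln(1-e^{-2nx_0})$. Therefore $I\to F(x_0)$.

### C. wide cylinders: a sum rule

For the rest of the proof, $x\to0$. Let $A$ be the single-particle operator with eigenvalues $A(q)=e^{-\tau[\varepsilon(q)-\mu]}$. Let $\Gamma(A)$ be its second quantization, using the same set of modes for all particle numbers. Define a third probability distribution on pairs of subsets of $\mathbb Z_C$:
$$R(a,b)=\frac{|\langle b|\Gamma(A)|a\rangle|^2}{\det(1+A^2)}.$$
It describes opposite rings of a fermionic torus of length $2\tau$.

On the support of $P$, the ratio $P^2/(QR)$ is the constant $\det(1+A^2)/\prod_{|q|<q_F}A(q)^2$. Averaging its logarithm gives
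$$D(P\|Q)+D(P\|R)=\sum_q\ln\big(1+e^{-2\tau|\varepsilon(q)-\mu|}\big). \tag{9}$$
This is a variant of the tilted-measure identity for Rényi divergence [12]. By dominated convergence, $x$ times the right side tends to
$$4\int_0^\infty\ln(1+e^{-2y})\,dy=\frac{\pi^2}6 .$$
It is therefore enough to prove the two *lower* bounds
$$\liminf\ x\,D(P\|S)\ge\frac{\pi^2}{12},\qquad S=Q,\ R. \tag{10}$$
Together they exhaust (9), and so force $xI\to\pi^2/12$.

### D. wide cylinders: exponential moments

The proof of (10) needs exponential moments under $Q$ and $R$, with an error $o(C/\tau)$ in the exponent however large $C$ is.

Put $\beta=v\tau$ and $r(k)=e^{-\beta|k|}$. For $f(y)=\sum_kf_ke^{iky}$, with $k\in\delta\mathbb Z\cap(-\pi,\pi]$, define
$$a(f)=\sum_{y\in a}f(y),\qquad X^\pm(f)=\frac{a(f)\pm b(f)}{\sqrt2},\qquad [f]_\omega=\sum_k\frac{|k|}\delta\,\omega(k)f_kf_{-k}.$$

Fix $\eta\in(0,1)$. Let $f^\pm$ be complex functions, bounded by a fixed constant, with Fourier support in the band $\eta\le\beta|k|\le1/\eta$. We claim that
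$$\Big|\mathbb E_S\,e^{X^+(f^+)+X^-(f^-)}\Big|\le\exp\Big\{\tfrac12\operatorname{Re}\sum_\pm[f^\pm]_{\omega_S^\pm}+O(C/\tau^2)\Big\}, \tag{11}$$
where
$$\omega_Q^\pm=1,\qquad \omega_R^\pm=\frac{1\pm r}{1\mp r}.$$
Constants in this subsection may depend on $\eta$ and on the bound for $f^\pm$. The argument adapts the factorization approach to the strong Szegő theorem [13].

*Determinants.* Set $h_{1,2}=(f^+\pm f^-)/\sqrt2$. Both expectations reduce to ratios $\det M_1/\det M_0$, where
$$M_t=m+e^{th}Jn,\qquad m=1-n,\qquad 0\le t\le1.$$
Here $h$ acts by multiplication in position, and $n$ is diagonal in momentum.

For $Q$ there is one such ratio per ring. In it, $h=h_1$ or $h_2$, $J=1$, and $n$ projects on the Fermi sea.

For $R$ the expectation is $\det(1+e^{h_1}Ae^{h_2}A)/\det(1+A^2)$. This has the stated form with
$$h=\begin{pmatrix}h_1&0\\0&h_2\end{pmatrix},\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad n=\frac A{1+A}.$$

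In the latter case, replace $n(q)$ by $1/(1+e^{\beta p})$, where $p=|q|-q_F$. The change is $O(\tau p^2e^{-c\tau|p|})$ near $p=0$ and $O(e^{-c\tau})$ elsewhere. Its trace norm is therefore $O(C/\tau^2)$. We show below that the modified $M_t$ has a bounded inverse. By $|\det(1+Y)|\le e^{\|Y\|_1}$, the replacement then costs at most a factor $e^{O(C/\tau^2)}$ in the numerator. The same holds for the explicit denominator $\prod_q(m^2+n^2)$. We use the modified $n$ from now on.

*Factorization.* For each Fermi point $sq_F$, with $s=\pm$, we choose diagonal functions $z_s,z_s'$ satisfying $z_s=h+Jz_s'J^{-1}$.

For $Q$, let $z_s$ be the part of $h$ with $sk>0$, and let $z_s'=z_s-h$. For $R$, take
$$(z_s^\pm)_k=\frac{f_k^\pm}{1\mp e^{-s\beta k}},\qquad (z_s')_k=e^{-s\beta k}(z_s)_k, \tag{12}$$
where $z^\pm=(z_1\pm z_2)/\sqrt2$ combines the two diagonal entries.

All these functions are uniformly bounded. On the band, each multiplier used agrees with a smooth compactly supported function of $\beta k$. By Poisson summation, such a multiplier has a convolution kernel of bounded $\ell^1$ norm.

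With $G_s=e^{tz_s}$ and $G_s'=e^{tz_s'}$, we have
$$e^{th}JG_s'=G_sJ. \tag{13}$$

Write $\approx$ for equality up to $O(e^{-c\tau})$ in operator norm, and put $\kappa=\pi\nu$. Truncating the exponential series at degree $\lfloor\kappa\eta\beta/4\rfloor$ makes an error of that size. To this accuracy, $G_s^{\pm1}$ and $G_s'$ therefore change momentum by at most $\kappa/4$.

Let $\Pi_\pm$ project on the positive and negative halves of the zone, assigning $0$ and $\pi$ to $\Pi_+$. On modes within $\kappa/4$ of half $s$,
$$nG_sm\approx mG_s'n. \tag{14}$$
To see this, split those modes into three groups.

1. For modes within $\kappa/2$ of $0$, $m$ is negligible both before and after the momentum transfer. Both sides are then negligible.
2. For modes within $\kappa/2$ of $\pi$, the same is true of $n$.
3. For the other modes, both $q$ and $q+k$ lie in half $s$, and (14) holds exactly for each term of the truncated series. For $Q$, both sides vanish, since $z_s$ moves momenta outward and $z_s'$ moves them inward. For $R$, the ratio $n/m$ gains a factor $e^{-s\beta k}$ under $q\to q+k$. This matches the second relation in (12), which is an imaginary translation and so also holds for powers of $z_s$ and $z_s'$.

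On the same modes, (13) and (14) give
$$M_t(G_sm+G_s'n)\approx G_sM_0,\qquad m(G_sm+G_s'n)\approx G_sm.$$
The operator $M_0^{-1}$ is diagonal in momentum and has norm at most $\sqrt2$. Hence $\sum_s(G_sm+G_s'n)M_0^{-1}G_s^{-1}\Pi_s$ is a bounded approximate right inverse of $M_t$. For large $\tau$, $M_t^{-1}$ therefore exists and is bounded, and
$$mM_t^{-1}\approx\sum_sG_s\,\rho\,G_s^{-1}\Pi_s,\qquad \rho=mM_0^{-1}. \tag{15}$$

*The trace.* Since $h$ has zero mean, $\partial_t\ln\det M_t=-\operatorname{tr}(hmM_t^{-1})$ and $\operatorname{tr}(h\rho\Pi_s)=0$. It remains to evaluate $\operatorname{tr}(h[G_s,\rho]G_s^{-1}\Pi_s)$. In traces we neglect errors $O(Ce^{-c\tau})$.

The commutator $[G_s^{-1},\Pi_s]$ is confined to modes near $0$ and $\pi$. There $\rho\approx0$ and $\rho\approx1$ respectively, so $[G_s,\rho]$ is negligible. We may thus interchange $G_s^{-1}$ and $\Pi_s$. The trace becomes
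$$\sum_{k,i}(G_s^{-1}h)^{ii}_{-k}\,(G_s)^{ii}_k\sum_{q\in\text{half }s}\big[\rho^{ii}(q)-\rho^{ii}(q+k)\big],$$
where $i$ labels the diagonal entries.

Only $|k|\le\kappa/4$ matters, and there the inner sum telescopes to $-sk/\delta$. The coefficients in front have bounded absolute sum, by Parseval's identity. Using $\partial_yG_s=tG_s\,\partial_yz_s$, we find
$$\partial_t\ln\det M_t=t\sum_{s,k}\frac{sk}\delta\operatorname{tr}\big[h_{-k}(z_s)_k\big]+O(Ce^{-c\tau}).$$

For $Q$, the main term is $t[h]_1$. For $R$, it is $t\sum_\pm[f^\pm]_{\omega_R^\pm}$, because
$$\sum_s\frac{sk}{1\mp e^{-s\beta k}}=|k|\,\frac{1\pm r}{1\mp r}.$$
Integration over $t$ proves (11).

### E. wide cylinders: the two lower bounds

For every positive function $\Psi$, the Gibbs variational inequality states
$$D(P\|S)\ge\mathbb E_P\ln\Psi-\ln\mathbb E_S\Psi. \tag{16}$$
We build $\Psi$ from a Hubbard–Stratonovich integral, with a cutoff that keeps the auxiliary fields bounded.

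*Moments under $P$.* Let $f$ be real with Fourier support in the band. The vector $a(f)\varphi_0$ is a superposition of single particle-hole pairs. There are $|k|/\delta$ pairs of momentum $k$, each of energy $v|k|+O(k^2)$. Therefore
$$\mathbb E_P\,X^\pm(f)^2=[f]_{1\pm r}+O([f]_1/\tau). \tag{17}$$

A second application of $a(f)$ destroys the pair, scatters it, or creates another. These three components have squared norms at most $[f]_1^2$, $4\|f\|_\infty^2[f]_1$ and $2[f]_1^2$. The last bound follows from the singular value decomposition of the pair amplitude. Thus
$$\mathbb E_P\,a(f)^4\le3[f]_1^2+4\|f\|_\infty^2[f]_1, \tag{18}$$
and the same holds for $b(f)$.

*Local statistics.* Fix $S$. The ratio $(1\pm r)/\omega_S^\pm$ equals $1+\sigma r$, where $\sigma=\pm$ for $Q$ and $\sigma=\mp$ for $R$. Label the two fields $X$ and their weights $\omega$ by $\sigma$.

Choose a smooth even function $g$, with values in $[0,1]$ and support in $\eta\le|y|\le1/\eta$. Define $\tilde r$ and $d_\sigma\ge0$ by
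$$\tilde r(k)=g(\beta k)^2r(k),\qquad \omega_\sigma d_\sigma^2=\frac{\tilde r}{1+\sigma\tilde r}.$$
Let $K$ be the number of wave numbers with $\beta|k|\le1/\eta$, so that $K$ is of order $1/x$. For $j=1,\dots,K$, set
$$u_{\sigma j}(y)=K^{-1/2}\sum_{k\ne0}\Big(\frac\delta{|k|}\Big)^{1/2}d_\sigma(k)\,e^{ik(y-jC/K)},\qquad Y_{\sigma j}=X_\sigma(u_{\sigma j}).$$

By Poisson summation, each $u_{\sigma j}$ is a bounded real function that decays rapidly on the scale $\beta$ away from $jC/K$. These centers are spaced on the same scale, so $\sum_j|u_{\sigma j}(y)|=O(1)$. Equations (17) and (18) give
$$\sum_j\mathbb E_PY_{\sigma j}^2=\sum_k\frac{\tilde r(1+\sigma r)}{1+\sigma\tilde r}+O(K/\tau),\qquad \mathbb E_PY_{\sigma j}^4=O(1).$$

*The test function.* Let $\gamma$ be the autocorrelation of a smooth nonnegative bump, normalized by $\gamma(0)=1$. It is compactly supported, takes values in $[0,1]$, and is the characteristic function of a symmetric random variable $V$ of finite variance. With $\xi$ a standard real Gaussian and $\Lambda$ large, define
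$$\psi_\sigma(y)=\mathbb E\big[\gamma(\xi/\Lambda)\,e^{\sqrt\sigma\,\xi y}\big],\qquad \Psi=\prod_{\sigma,j}\psi_\sigma(Y_{\sigma j}).$$
Both $\psi_\sigma$ are positive and obey
$$\ln\psi_\sigma(y)\ge\tfrac12\sigma y^2-c(1+y^4)/\Lambda^2. \tag{19}$$

For $\sigma=-$, this is Jensen's inequality applied to $\psi_-(y)=\mathbb E\,e^{-(y+V/\Lambda)^2/2}$. For $\sigma=+$, use
$$\psi_+(y)=e^{y^2/2}\,\mathbb E\,\gamma\big((\xi+y)/\Lambda\big)\ge e^{y^2/2}\big[1-c(1+y^2)/\Lambda^2\big]$$
when the bracket is at least $\frac12$. Otherwise use $\psi_+(y)\ge\psi_+(0)\ge\frac12$.

Now write $\mathbb E_S\Psi$ as an average over independent Gaussians $\xi_{\sigma j}$. On the support of the cutoffs, the functions $f_\sigma=\sqrt\sigma\sum_j\xi_{\sigma j}u_{\sigma j}$ are $O(\Lambda)$, so (11) applies. Moreover,
$$[f_\sigma]_{\omega_\sigma}=\sigma\sum_k\omega_\sigma d_\sigma^2\,|\hat\xi_{\sigma k}|^2,$$
where $\hat\xi$ is the unitary discrete Fourier transform of $\xi$. After applying (11), we drop the cutoffs and perform the Gaussian integral:
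$$\ln\mathbb E_S\Psi\le\tfrac12\sum_{\sigma,k}\ln(1+\sigma\tilde r)+O(C/\tau^2).$$

On the other hand,
$$\sum_\sigma\frac{\sigma\tilde r(1+\sigma r)}{1+\sigma\tilde r}=\frac{2\tilde r(r-\tilde r)}{1-\tilde r^2}\ge0.$$
So (19) gives $\mathbb E_P\ln\Psi\ge-cK/\Lambda^2-O(K/\tau)$, with $c$ independent of $\Lambda$.

Insert both estimates in (16). Since $\beta\delta/x\to1$ and $xC/\tau^2=O(1/\tau)$,
$$\liminf\ x\,D(P\|S)\ge-\int_0^\infty\ln\big(1-g(y)^4e^{-2y}\big)\,dy-\frac c{\Lambda^2}.$$
Let $\Lambda\to\infty$, and then let $\eta\to0$ with $g\uparrow1$. The right side tends to $\pi^2/12$. This proves (10) and completes the proof of (5).

### F. final result

At fixed $C$ and $2\le N\le C-2$, Eq. (5) reduces to
$$I\sim2\,|\lambda_1/\lambda_0|^{2\tau}.$$
This replaces Eq. (31) of Ref. [2]. It agrees with the general rule stated there, that the prefactor is half the subleading multiplicity.

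At fixed aspect ratio, $I$ converges to (4). The sum is the information carried by the density waves $p_n$. The integral is the information carried by the center-of-mass phase $\Omega$.

For $1\ll\tau\ll C$, with no further relation between the two lengths,
$$\frac IC\sim\frac\pi{24\,v\tau}.$$
In the phase of maximal entropy, $N/C\to2/3$ and $v\to\sqrt3/2$. Then $v\tau$ is asymptotically the Euclidean distance $d$ between the rings, and the information per unit length is $\pi/(24d)$. This is also the magnitude of the Casimir free energy of a strip with central charge one [14].

## IV. end-to-end mutual information on finite-length cylinders

We now use the full $\mathbb T$ on an open cylinder of length $L$, in a fixed parity sector. The law of the top and bottom rings is $P(a,b)\propto\langle b|\mathbb T^L|a\rangle$. Again $Q$ is the product of its marginals, and $I_L=D(P\|Q)$.

### A. particle numbers at the ends

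The transfer matrix factorizes over pairs of modes $(q,-q)$ [2]. The open boundary state does too.

Since the antisymmetric matrix with ones above the diagonal has Pfaffian one, the sum of all even configurations is $\exp(\sum_{y<y'}c_y^\dagger c_{y'}^\dagger)|\varnothing\rangle$. The odd sum has an additional factor $\sum_yc_y^\dagger$.

For a kernel with $f(C-j)=(-1)^Nf(j)$, Fourier transformation gives
$$\sum_{y<y'}f(y'-y)\,c_y^\dagger c_{y'}^\dagger=\sum_{0<q<\pi}\Big[\sum_{j=1}^{C-1}f(j)\sin qj\Big]\,i\,c^\dagger(q)c^\dagger(-q).$$
In the even sector, take $f=1$. In the odd sector, take $f(j)=1-2j/C$, since the linear term is annihilated by $\sum_yc_y^\dagger$. In both cases the bracket is $\gamma_q=\cot(q/2)$. For the nearest-neighbor kernel of $\mathbb T_{\rm pr}^\dagger$, it is $2\sin q$.

Each pair of modes thus has boundary vector $|0\rangle+\gamma_q|2\rangle$, and
$$\mathbb T|0\rangle=|0\rangle,\qquad \mathbb T|2\rangle=w_q|2\rangle+2\sin q\,|0\rangle,\qquad w_q=4\cos^2\tfrac q2 .$$
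Note that $2\gamma_q\sin q=w_q$ and $\gamma_q^2=w_q/(4-w_q)$.

The generating function of $(|a|,|b|)$ therefore factorizes. Apart from one fixed particle in the odd sector, $(|a|,|b|)$ is a sum of independent contributions, one for each $0<q<\pi$, with weights
$$(0,0):\ 1,\qquad(2,0):\ w_q+\dots+w_q^L,\qquad(2,2):\ \gamma_q^2w_q^L. \tag{20}$$

As $L\to\infty$, a pair with $w_q<1$ is empty at the top with probability $1-w_q$. A pair with $w_q>1$ is full at the bottom with probability $(w_q-1)/3$. Accordingly, define
$$p_{\rm t}=\prod_{2\pi/3<q<\pi}(1-w_q),\qquad p_{\rm b}=\prod_{0<q<2\pi/3}\frac{w_q-1}3,$$
and let $N_*$ be the number of modes with $\varepsilon(q)<0$.

We also need one reachability fact. Any configuration can reach any other with the same parity and no more particles in $O(C^2)$ steps. Moving one particle at a time, pack the particles into a block, delete the surplus pairs, translate the block, and unpack it.

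### B. end-to-end mutual information with zero-energy modes

Let $C$ be a fixed multiple of 3, with $N$ odd. The pair at $q=2\pi/3$ has weights $1$, $L$ and $1/3$ in (20). All eigenvalues outside the associated two-dimensional Jordan block are smaller in modulus. Hence
$$P(a,b)=\frac{L\,\theta_+(a)e_-(b)+\theta_-(a)e_-(b)+\frac13\theta_+(a)e_+(b)}{L+4/3}+O(e^{-cL}).$$
Here $\theta_\pm$ and $e_\pm$ are products of the leading left and right eigenvectors of the other pairs. The zero modes are full for $+$ and empty for $-$, and each vector is normalized to unit sum. Taking marginals gives
$$P-Q=\frac{(\theta_+-\theta_-)(a)\,(e_+-e_-)(b)}{3(L+4/3)^2}+O(e^{-cL}).$$

The components of $\theta_\pm$ with fewest particles are positive Fermi-sea vectors of total mass $p_{\rm t}$. The components of $e_\pm$ with most particles are positive Fermi-sea vectors of mass $p_{\rm b}$. Also, $\theta_+$ and $e_-$ are nonnegative eigenvectors of $\mathbb T$. By reachability, $\theta_+(a)>0$ exactly when $|a|\ge N_*+2$, and $e_-(b)>0$ exactly when $|b|\le N_*$.

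The top marginal is therefore of order one for $|a|\ge N_*+2$, of order $1/L$ for $|a|=N_*$, and exponentially small otherwise. The corresponding bottom classes are $|b|\le N_*$, $|b|=N_*+2$, and the rest.

Write $I_L=\sum Q\,\phi(P/Q-1)$. By (7), each term is at most $(P-Q)^2/Q$. Terms with both marginals of order one contribute $O(L^{-4})$. Terms with one marginal of order one and the other of order $1/L$ contribute $O(L^{-3})$. Terms with an exponentially small marginal $p$ contribute at most $p+p\ln(1/p)$ each.

Only $|a|=N_*$, $|b|=N_*+2$ remains. There $P=0$, since particles cannot be created, and $\phi(-1)=1$. These terms contribute their total $Q$-probability, which is $p_{\rm t}p_{\rm b}/(3L^2)+O(L^{-3})$.

To evaluate the product, note that
$$|w_q-1|=|e^{iq}-e^{2\pi i/3}|\,|e^{iq}-e^{-2\pi i/3}|.$$
The distances from one $C$th root of unity to all the others have product $C$. So the product of $|w_q-1|$ over all $q\ne\pm2\pi/3$ is $C^2/3$. The mode $q=0$ contributes 3, and $q=\pi$, if present, contributes 1. The remaining positive modes thus give $C/3$.

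Since $p_{\rm b}$ has $C/3-1$ factors, $p_{\rm t}p_{\rm b}=C\,3^{-C/3}$. Therefore
$$\boxed{\ I_L=\frac{C\,3^{-C/3-1}}{L^2}+O(L^{-3})\ } \tag{21}$$
with an error constant depending on $C$. For $C=3,6,9$, the coefficient is $1/3$, $2/9$, $1/9$.

### C. end-to-end mutual information without zero-energy modes

Take $C>5$, and let $q_*$ be the positive mode with the smallest $|\varepsilon|$. The lowest excitation either adds the pair $\pm q_*$ (pp) or removes it (hh). It is pp for even $N$ with $C\equiv1$, and for odd $N$ with $C\equiv2\pmod3$. It is hh in the other three cases [2].

Equations (45)–(47) of Ref. [2] give $I_L\sim A(C)\,e^{-2|\varepsilon(q_*)|L}$. Evaluating their overlaps pair by pair with the boundary vector above puts the amplitude in the form
$$A(C)=\begin{cases}p_{\rm b}\,\gamma_*^2(1-w_*)\,D(\theta_1\|\theta_0),&\text{pp},\\[4pt] p_{\rm t}\,\dfrac{w_*-1}{3\gamma_*^2}\,D(e_1\|e_0),&\text{hh}.\end{cases} \tag{22}$$
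Here $\theta_{0,1}$ and $e_{0,1}$ are the two leading left and right eigenvectors, normalized to unit sum. The vectors appearing in (22) are probability distributions. For example, $\theta_1$ is the limiting law of the top ring given $|b|=N_*+2$.

We show that every factor except $p_{\rm b}$ or $p_{\rm t}$ lies between two powers of $C$. First, $|q_*-2\pi/3|$ is between $\delta/6$ and $\delta/2$. So $|w_*-1|$ is of order $1/C$, and $\gamma_*^2\to1/3$.

Next, the two distributions in each relative entropy differ only in the factor for $q_*$. Their mean particle numbers differ by $2(1-w_*)$ or by $2(w_*-1)/3$. Pinsker's inequality then gives $D\ge cC^{-4}$.

For an upper bound, some $a'$ with $N_*$ particles has $\theta_0(a')\ge2^{-C}p_{\rm t}$. The eigenvalue equation, reachability and $\lambda_0\le2^C$ imply $\theta_0(a)\ge e^{-O(C^3)}$ whenever $|a|\ge N_*$. Hence $D(\theta_1\|\theta_0)=O(C^3)$. The same argument bounds $D(e_1\|e_0)$.

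It remains to estimate $p_{\rm t}$ and $p_{\rm b}$. Let $\mathrm{Cl}(\alpha)=-\int_0^\alpha\ln(2\sin\frac q2)\,dq$ be the Clausen function. Wannier's residual entropy [15] is
$$s_0=\mathrm{Cl}(\pi/3)/\pi=0.32306\ldots$$
Using $w_q-1=\sin(3q/2)/\sin(q/2)$ and the duplication formula for $\mathrm{Cl}$,
$$\int_0^{2\pi/3}\ln(w_q-1)\,dq=-\int_{2\pi/3}^\pi\ln(1-w_q)\,dq=\mathrm{Cl}(2\pi/3)=\frac{2\pi s_0}3.$$

The integrands are monotone, and no mode lies closer than $\delta/6$ to their singularity. Replacing the sums over modes by integrals thus costs $O(\ln C)$. We conclude that
$$\boxed{\ \ln A(C)=\begin{cases}-\tfrac13s_0\,C+O(\ln C),&\text{hh},\\[2pt]-\tfrac13(\ln3-s_0)\,C+O(\ln C),&\text{pp}.\end{cases}\ } \tag{23}$$
The two rates are approximately $0.1077$ and $0.2585$, and their sum is the rate in (21). The exponential factor is the probability that no annihilation occurs near one end of the cylinder.

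### D. onset of the asymptotic laws

Because these amplitudes are so small, the long-cylinder laws set in late. Let $Z_q$ be the sum of the weights in (20). Then
$$\operatorname{Cov}(|a|,|b|)=4\sum_{0<q<\pi}\frac{\gamma_q^2w_q^L}{Z_q^2},\qquad I_L\ge\frac8{C^4}\operatorname{Cov}(|a|,|b|)^2 .$$
The inequality is Pinsker's, applied to $(|a|-C/2)(|b|-C/2)$.

With zero-energy modes, keeping only their term gives, for every $L$,
$$I_L\ge\frac{128}{9C^4(L+4/3)^4}.$$
For large $C$, this exceeds twice the leading term of (21) throughout $1\le L\le c\,3^{C/6}C^{-5/2}$.

Without zero-energy modes, the term $q_*$ gives $I_L\ge cC^{-8}e^{-4|\varepsilon(q_*)|L}$. By (23), this exceeds twice the asymptotic expression for all $L\le cC^2$, although the decay length is only of order $C$.

## V. Conclusion

A single function, Eq. (4), describes the mutual information between distant rings of the zero-temperature TIAFM on infinite cylinders of any width. To leading order, the long-wavelength density modes and one compact phase carry all of that information. For wide cylinders this follows from the sum rule (9), which requires no estimate of individual configuration probabilities.

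On very long open cylinders, the leading information comes from rare particle numbers at the ends. Their probabilities give the exact inverse-square coefficient (21) and the exponential rates (23). We have not obtained a rate of convergence in (5), the subexponential factor in $A(C)$, or the end-to-end information at fixed aspect ratio.
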